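# Hamiltonian formulations of k-means clustering with near-optimal qubit overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Centroid-based clustering is hard to express as an Ising Hamiltonian because the unknown cluster sizes appear in denominators. Seong and Park cleared these denominators by multiplying with powers of the cluster sizes. We show that the resulting ground states can miss the optimal $k$-means cost by a factor proportional to the number of points $N$. We then construct a two-local Hamiltonian that reproduces the cost of every clustering within a factor $1+\varepsilon$. For fixed $k$ it uses $O(\varepsilon^{-1}\log(1/\varepsilon))$ ancilla qubits, independently of $N$, the dimension and the cluster sizes, and its number of couplers is linear in $N$. The guarantee persists under constraints on the clustering. For binary clustering, we prove that any two-local Hamiltonian with such a guarantee needs $\Omega(1/\varepsilon)$ ancillas in the worst case. We also determine the cost of reproducing the binary objective with no error: $O(N^{3/2})$ ancillas suffice, and $\Omega(N^{3/2}/\sqrt{\log N})$ are necessary for almost every dataset.

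## I. Introduction

Clustering is a natural target for quantum optimization. Its most common objective, the $k$-means cost, is NP-hard to minimize even for two clusters [2], and applications often add constraints on labels, pairs of points or cluster sizes. Quantum annealers accept such problems as quadratic unconstrained binary optimization (QUBO) instances, or equivalently as two-local Ising Hamiltonians.

The $k$-means cost does not have this form, since each centroid is a ratio of two functions of the assignment. Seong and Park [1] multiplied the intracluster and intercluster distances by powers of the cluster sizes. Their Hamiltonians require neither prescribed sizes nor iteration, and they performed well on benchmark data. However, the multipliers depend on the assignment and can change the minimizer. The interaction graphs are also complete, and more than two clusters are reached only by repeated bisection.

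We keep the original objective and store the centroids in ancilla qubits. The main step is to compress a sufficiently accurate description of all possible centroids into a register whose size depends only on the accuracy and on $k$. We also prove lower bounds that hold for arbitrary two-local Ising Hamiltonians. Table I summarizes the results for binary clustering.

| Requirement | Ancillas sufficient | Ancillas necessary |
|---|---|---|
| Factor $1+\varepsilon$ under all constraints | $O(\varepsilon^{-1}\log(1/\varepsilon))$ | $\Omega(\min\{1/\varepsilon,d'\})$ |
| Exact optimum under all constraints, integer data of diameter $D$ | $O(d'\log^2(ND))$ | $\Omega(d')$ |
| Exact cost of every assignment, real data | $O(N^{3/2})$ | $\Omega(N^{3/2}/\sqrt{\log N})$ |

*Table I. Worst-case ancilla counts for $N$ points in $\mathbb R^d$, with $d'=\min\{d,N\}$.*

Section II reviews earlier work, Section III presents the Hamiltonians, and Section IV states the lower bounds. The longer proofs are in the appendices. All results are analytical.

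## II. Related work

Most QUBO formulations avoid the denominators by assuming equal or prescribed cluster sizes [3–5] or by using a pairwise objective [6]. Ref. [7] handles a fractional cost through a sequence of QUBO problems, and Ref. [8] treats pairwise constraints by repairing a subset of the assignment. Ref. [9] expands the denominators around the balanced case, so that higher accuracy requires interactions of higher order. Ref. [10] stores centroid coordinates in binary variables, as we do, and evaluates this empirically as an initializer for $k$-means. The size of that encoding grows with the dimension and the numerical precision.

Our construction draws on classical work on candidate centroids [11–13]. The closest is Ref. [13], which samples a list of $2^{\tilde O(k/\varepsilon)}$ center tuples that serves any fixed partition with probability at least $1/2$. It also shows that lists of length $2^{\tilde\Omega(k/\sqrt\varepsilon)}$ are necessary, so one qubit per candidate would be exponentially costly. We borrow the splitting of each point into a nearby center and a residual from Refs. [12, 13], exponential grids from Ref. [14], and spectral truncation from Ref. [15].

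The reduction of binary functions to quadratic form goes back to Rosenberg [16]. Bounds on the number of auxiliary variables are known for symmetric functions [17, 18] and for permutation penalties [19]. Our exact encoding adapts the two-digit representation of the Hamming weight in Ref. [18]. The corresponding lower bound uses a counting argument in the style of Shoup and Smolensky [20].

To our knowledge, no earlier Hamiltonian approximates the $k$-means cost of every partition with an overhead independent of the dataset, and no ancilla lower bound was known for this objective.

## III. Methodology

We begin with binary clustering of $x_1,\dots,x_N\in\mathbb R^d$. An assignment $z\in\{-1,+1\}^N$ defines clusters $C_\pm$ with sizes $N_\pm$, centroids $\mu_\pm$ and indicators $q_{i\pm}=(1\pm z_i)/2$. Its $k$-means cost is

$$W(z)=w(C_+)+w(C_-),\qquad w(C)=\sum_{i\in C}\|x_i-\mu_C\|^2,$$

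where $\mu_C$ is the centroid of $C$ and $w(\emptyset)=0$. For any $m\in\mathbb R^d$,

$$\sum_{i\in C}\|x_i-m\|^2=w(C)+|C|\,\|\mu_C-m\|^2. \tag{1}$$

Let $\bar x$ be the mean of the data, $T=\sum_i\|x_i-\bar x\|^2$, and $S=\sum_iq_{i+}(x_i-\bar x)$. When both clusters are nonempty, Eq. (1) gives

$$W=T-\kappa(N_+)\|S\|^2,\qquad \mu_+-\mu_-=\kappa(N_+)S,\qquad \kappa(n)=\frac1n+\frac1{N-n}. \tag{2}$$

A two-local Hamiltonian with $a$ ancillas is a real polynomial $H(z,y)$ of degree at most two, with $y\in\{0,1\}^a$. The operator is obtained by substituting $Z_i$ for $z_i$ and $(I-Z_{N+j})/2$ for $y_j$. The energy of an assignment is $E(z)=\min_yH(z,y)$. We call $H$ an **$\varepsilon$-encoding** if

$$W(z)\le E(z)\le(1+\varepsilon)W(z)\quad\text{for every }z. \tag{3}$$

### A. Intracluster distance

By Eq. (1), minimizing over a free center $m$ produces $w(C)$ without any division. If $m$ is affine in the ancillas, the only cubic term is $|C|\|m\|^2$. This term becomes quadratic if $\|m\|^2$ is also affine on the allowed ancilla states.

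**Definition.** A *register* of size $s$ for a finite nonempty set $M\subset\mathbb R^d$ consists of a quadratic penalty $P:\{0,1\}^s\to\mathbb Z_{\ge0}$ and affine maps $m(y)\in\mathbb R^d$ and $\nu(y)\in\mathbb R$. On the zero set of $P$, the image of $m$ must be $M$, and $\nu=\|m\|^2$ must hold.

Give each cluster $c$ a copy $y^c$ of the register and set

$$H=\sum_c\sum_{i=1}^Nq_{ic}\left[\|x_i\|^2-2x_i\cdot m(y^c)+\nu(y^c)\right]+\Lambda\sum_cP(y^c). \tag{4}$$

Choose $\Lambda$ larger than twice the sum of the absolute coefficients of the first term. Every minimizing $y$ then has zero penalty, and Eq. (1) yields

$$E(z)=W(z)+\sum_{c:\,C_c\ne\emptyset}|C_c|\operatorname{dist}(\mu_c,M)^2. \tag{5}$$

It remains to find a set $M$ that is close to every possible centroid and has a small register.

**Theorem 1.** *For every dataset and $0<\varepsilon\le1/2$, there is an $\varepsilon$-encoding of the form (4) with*

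$$a=O\!\left(\min\left\{\varepsilon^{-1}\log(1/\varepsilon),\ d'\log^2(N/\varepsilon)\right\}\right)$$

*ancillas. The implied constant is absolute. The construction is deterministic and uses $\operatorname{poly}(N,d,\log(1/\varepsilon))$ real arithmetic operations and eigendecompositions.*

The proof is in Appendix A. It subtracts from each point the nearest center of a rough clustering and groups the residuals by length. A centroid at a given length scale depends essentially on one group, and only the large principal components of that group need to be stored. Each component receives a number of qubits at most proportional to its share of the total squared residual. These shares sum to a constant, which removes the dependence on $N$ and $d$.

Equation (4) has no coupling between data qubits. It therefore has at most $Na+a^2/2$ couplers, compared with $N(N-1)/2$ for the quadratic Hamiltonians of Ref. [1].

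### B. Intercluster distance and combined objectives

The intercluster distance of Ref. [1] sums the squared distance from each point to the opposite centroid. By Eq. (1), it equals $W+N\|\mu_+-\mu_-\|^2$. By Eq. (2), any linear combination of the intracluster, intercluster and max-cut objectives, with arbitrary size-dependent weights, has the form

$$F(z)=\phi_0(N_+)+\sum_{i,j}\phi_{ij}(N_+)\,q_{i+}q_{j+}. \tag{6}$$

The values at $N_+\in\{0,N\}$ may be prescribed freely.

**Theorem 2.** *Let $L=\lceil\sqrt{N+1}\rceil$. Every function of the form (6), including $W$, equals $\min_yH(z,y)$ for a two-local $H$ with $2L(N+1)$ ancillas.*

*Proof.* Rosenberg's penalty $\pi(u,v,p)=uv-2up-2vp+3p$ is a nonnegative integer on bits and vanishes exactly when $p=uv$. For $0\le g,h<L$ and $1\le i\le N$, introduce bits $\alpha_g,\beta_h,\alpha_{ig},\beta_{ih}$ with penalty

$$\begin{aligned}
&\Big(\sum_g\alpha_g-1\Big)^2+\Big(\sum_h\beta_h-1\Big)^2+\Big(N_+-L\sum_gg\alpha_g-\sum_hh\beta_h\Big)^2\\
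&\qquad+\sum_{i,g}\pi(q_{i+},\alpha_g,\alpha_{ig})+\sum_{i,h}\pi(q_{i+},\beta_h,\beta_{ih}).
\end{aligned}$$

For each $z$ this has a unique zero. There, $\alpha_g$ and $\beta_h$ indicate the two base-$L$ digits of $N_+$, and the remaining bits are the corresponding products. At that zero,

$$F=\sum_{g,h:\,Lg+h\le N}\Big[\phi_0(Lg+h)\alpha_g\beta_h+\sum_{i,j}\phi_{ij}(Lg+h)\alpha_{ig}\beta_{jh}\Big].$$

Add the penalty to this quadratic expression, with a weight chosen as in Eq. (4). ∎

### C. Constrained clustering

Since Eq. (3) holds for every assignment, constraints do not weaken it. Let the feasible set be the nonempty zero set of a quadratic function $Q(z)$ with nonnegative integer values. The constraints considered in Ref. [1] are sums of the following terms:

- $(1\mp z_i)/2$ for a prescribed label;
- $(1\mp z_iz_j)/2$ for a Must-Link or Cannot-Link pair;
- $(\sum_iz_i-b)^2$ for a prescribed size difference $b$.

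**Corollary.** *If $H$ is an $\varepsilon$-encoding and $\lambda>(1+\varepsilon)T$, every ground state of $H+\lambda Q$ is feasible and has cost at most $1+\varepsilon$ times the constrained optimum. For integer data of diameter at most $D$, where $D\ge1$, $O(d'\log^2(ND))$ ancillas make every ground state exactly optimal.*

*Proof.* Feasible assignments have energy at most $(1+\varepsilon)T$, and infeasible ones have energy at least $\lambda$. The first claim follows from Eq. (3).

For integer data, $|C|w(C)=\sum_{i<j\in C}\|x_i-x_j\|^2$ is an integer. Distinct values of $W$ therefore differ by at least $N^{-4}$. Since $W\le ND^2$, it suffices to take $\varepsilon=1/(2N^5D^2)$ in Theorem 1. ∎

### D. $k$-Clustering

For $2<k\le N$, use $kN$ assignment bits $q_{ic}$ and add $\Lambda\sum_i(\sum_cq_{ic}-1)^2$ to Eq. (4). Strings that are not assignments then have higher energy than every assignment. Equation (5) holds with $W=\sum_cw(C_c)$.

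**Theorem 3.** *For every dataset and $0<\varepsilon\le1/2$, the $k$-means cost has an $\varepsilon$-encoding with*

$$O\!\left(k^3\varepsilon^{-1}\log(k/\varepsilon)+k^4\log^2(k/\varepsilon)\right)$$

*ancillas. It also has one with $O(k(d'+k^3)\log^2(N/\varepsilon))$ ancillas.*

Thus a single ground-state search optimizes over all $k$-partitions. Appendix A proves Theorems 1 and 3 together.

## IV. Resource requirements

Throughout this section, $k=2$. The proofs are in Appendix B.

### A. Rescaled objectives

**Proposition.** *For every $N\ge9$ there is a one-dimensional dataset on which every minimizer of the Intra, Intra\*, Inter, Intra-Inter combined and Euclidean weighted MaxCut objectives of Ref. [1] has $k$-means cost greater than $(\sqrt N-1)^2/2$ times the optimum.*

These objectives can be useful criteria in their own right, but none of them guarantees a constant-factor approximation to $k$-means.

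### B. Approximate solutions

No ancilla lower bound can follow from a condition on the unconstrained ground state alone, since a known optimum can be written into local fields. We consider the setting of Ref. [1], in which one objective Hamiltonian is built from the data and constraints are added afterwards.

Call $H$ **$\varepsilon$-faithful** if, for every satisfiable system of label, Must-Link and Cannot-Link constraints, each minimizer of $E$ over the feasible set has cost at most $1+\varepsilon$ times the constrained optimum. Every $\varepsilon$-encoding is $\varepsilon$-faithful. Faithfulness is weaker, because it depends only on the order of the energies.

**Theorem 4.** *Let $r\ge1$ be an integer, $N\ge64r$, $d\ge r+1$ and $0\le\varepsilon\le1/(1200r)$. There is a dataset of $N$ points in $\mathbb Z^d$, of diameter $O(\sqrt r)$, for which every $\varepsilon$-faithful two-local Hamiltonian has at least $r/12$ ancillas.*

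The theorem allows arbitrary real coefficients, full connectivity and unlimited preprocessing. When $N,d\ge1/\varepsilon$, it shows that Theorem 1 is optimal up to a factor $O(\log(1/\varepsilon))$. Taking $\varepsilon=0$ gives the lower bound in the second row of Table I.

### C. Exact energies

**Theorem 5.** *For all sufficiently large $N$, every $d\ge1$ and Lebesgue-almost every dataset, any diagonal Hamiltonian with $E=W$ contains $\Omega(N^3/\log N)$ Pauli terms, whatever its locality and number of ancillas. If it is two-local, it has $\Omega(N^{3/2}/\sqrt{\log N})$ ancillas.*

Theorem 2 is therefore optimal up to a factor $O(\sqrt{\log N})$, even for points on a line.

## V. Conclusions and Discussion

The denominators in the $k$-means objective can be handled with a number of ancillas that depends only on $k$ and the accuracy. The resulting Hamiltonians are two-local, allow arbitrary cluster sizes, and keep their guarantee under constraints with an explicit penalty weight. For binary clustering, the upper and lower bounds agree up to logarithmic factors in all three regimes of Table I.

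These results concern representation and do not establish a quantum speedup. We have not bounded annealing gaps, and unconstrained $k$-means already has classical approximation schemes for fixed $k$ [13]. The constants in Theorem 1 are large and unoptimized. The coefficients can also span a wide range, and a size constraint restores dense couplings. Performance on hardware remains to be studied.

Open questions include removing the factor $\log(1/\varepsilon)$, finding the optimal dependence on $k$, and determining the overhead when coupler precision is bounded.

## Appendix A: Construction of the centroid registers

### 1. Operations on registers

**Lemma 1.**

1. *A finite nonempty set $M$ has a register of size $|M|$.*
2. *Translating a set does not change the size of its register.*
3. *If $M$ and $M'$ lie in orthogonal subspaces and have registers of sizes $s$ and $s'$, then $M+M'$ has one of size $s+s'$.*
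4. *If the sets $M_\ell$ have registers of sizes $s_\ell$, their union has one of size $\sum_\ell(s_\ell+1)$.*
5. *Let $G\ge2$. A ball of radius $\varrho$ in an $r$-dimensional subspace is covered to distance $\varrho/G$ by a subset of that subspace with a register of size $O(r\log^2(rG))$.*

*Proof.* (1) Take $P=(\sum_{v\in M}y_v-1)^2$, $m=\sum_vy_vv$ and $\nu=\sum_vy_v\|v\|^2$.

(2) To translate by $v$, replace $(m,\nu)$ by $(m+v,\ \nu+2v\cdot m+\|v\|^2)$.

(3) Add the penalties and the maps. Orthogonality preserves $\nu=\|m\|^2$.

(4) Introduce selector bits $\theta_\ell$, write $|y^\ell|$ for the Hamming weight, and set

$$P=\Big(\sum_\ell\theta_\ell-1\Big)^2+\sum_\ell\Big[P_\ell(y^\ell)+(1-\theta_\ell)\big((P_\ell(0)+1)|y^\ell|-P_\ell(0)\big)\Big].$$

If $\theta_\ell=1$, the bracket equals $P_\ell(y^\ell)$. If $\theta_\ell=0$, it vanishes at $y^\ell=0$ and is at least one elsewhere. Take $m=\sum_\ell[m_\ell(y^\ell)-(1-\theta_\ell)m_\ell(0)]$, and define $\nu$ in the same way.

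(5) On each of $r$ orthonormal axes, place $2^b$ equally spaced points spanning $[-\varrho,\varrho]$, with $b=\lceil\log_2(1+\sqrt rG)\rceil$. The rounding error is at most $\sqrt r\varrho/(2^b-1)\le\varrho/G$. Each coordinate is affine in $b$ bits. Its square becomes affine once their $\binom b2$ products are stored using the penalty $\pi$. Now apply (3) and (2). ∎

### 2. Approximating all residual means

**Lemma 2.** *Let $\sum_{i=1}^N\|\xi_i\|^2\le R$ and $\rho\ge2$. There is a set $M$ in the span of the $\xi_i$, with a register of size at most $41\rho\log_2\rho$, such that the mean $\bar\xi_C$ over every nonempty index set $C$ satisfies*

$$|C|\operatorname{dist}(\bar\xi_C,M)^2\le12R/\rho. \tag{A1}$$

*If the span has dimension at most $r$, where $1\le r\le N$, the same bound can be achieved with size $O(r\log^2(N\rho))$.*

*Proof.* The case $R=0$ is trivial, so rescale to $R=1$. Write $n=|C|$ and $\mu=\bar\xi_C$. The Cauchy–Schwarz inequality gives $n\|\mu\|^2\le1$. The last claim follows from Lemma 1(5), by covering the unit ball to distance $(N\rho)^{-1/2}$.

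*Construction.* For each $t\in\{\rho^j:j\in\mathbb Z\}$, define the window

$$I_t=\{i:\ t/\rho^2\le\|\xi_i\|\le\rho t\}.$$

Each index belongs to at most four windows. Let $\lambda_\alpha$ be the positive eigenvalues of $\sum_{i\in I_t}\xi_i\xi_i^{\mathsf T}$, with orthonormal eigenvectors $e_\alpha$. Retain those with $\lambda_\alpha>1/\rho$, of which there are at most $\rho$.

For each retained direction put $\delta_\alpha=(\rho\lambda_\alpha)^{-1/2}<1$. Let $\Gamma_\alpha$ consist of zero and all numbers $\pm(1+\delta_\alpha)^jt/\rho^2$, for integers $j\ge0$, of magnitude at most $\rho t$. Define

$$M_t=\Big\{\sum_{\alpha\ \mathrm{retained}}\gamma_\alpha e_\alpha:\ \gamma_\alpha\in\Gamma_\alpha\Big\},\qquad M=\{0\}\cup\bigcup_tM_t.$$

A window with no retained direction has $M_t=\{0\}$ and needs no register.

*Size.* Since $\log_2(1+\delta)\ge\delta$ on $[0,1]$,

$$|\Gamma_\alpha|\le3+\frac{6\log_2\rho}{\delta_\alpha}\le9\rho\lambda_\alpha\log_2\rho.$$

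The eigenvalues of all windows sum to at most four. In particular, at most $4\rho$ windows have a retained direction. Lemma 1 gives total size at most $36\rho\log_2\rho+4\rho+2\le41\rho\log_2\rho$.

*Accuracy.* If $n\|\mu\|^2\le1/\rho$, use $0\in M$. Otherwise choose $t$ with $t/\rho<\|\mu\|\le t$. Then

$$\rho^{-1/2}<\sqrt n\,t\le\rho. \tag{A2}$$

Put $\mu'=n^{-1}\sum_{i\in C\cap I_t}\xi_i$. Vectors too short for the window contribute at most $t/\rho^2$ to $\|\mu-\mu'\|$. Vectors too long for it satisfy $\|\xi_i\|\le\|\xi_i\|^2/(\rho t)$, so they contribute at most $1/(n\rho t)$. By Eq. (A2),

$$\sqrt n\,\|\mu-\mu'\|\le\frac{\sqrt n\,t}{\rho^2}+\frac1{\rho\sqrt n\,t}\le\frac2{\sqrt\rho}. \tag{A3}$$

Write $\mu'=\sum_\alpha v_\alpha e_\alpha$. The vectors $(\xi_i\cdot e_\alpha/\sqrt{\lambda_\alpha})_{i\in I_t}$ are orthonormal. Bessel's inequality, applied to the indicator of $C\cap I_t$ divided by $\sqrt n$, gives

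$$\sum_\alpha\frac{nv_\alpha^2}{\lambda_\alpha}\le1. \tag{A4}$$

We have $|v_\alpha|\le\|\mu'\|\le\rho t$. Round each retained coordinate toward zero in $\Gamma_\alpha$. Its squared error is at most $v_\alpha^2/(\rho\lambda_\alpha)+t^2/\rho^4$. Set every other coordinate to zero, at squared error $v_\alpha^2\le v_\alpha^2/(\rho\lambda_\alpha)$. By Eqs. (A2) and (A4), the resulting $m\in M_t$ satisfies

$$n\|\mu'-m\|^2\le\frac1\rho+\rho\,\frac{nt^2}{\rho^4}\le\frac2\rho.$$

Together with Eq. (A3), this gives $n\|\mu-m\|^2\le(2+\sqrt2)^2/\rho<12/\rho$. ∎

### 3. Proof of Theorems 1 and 3

*Construction.* Choose a set $A$ of at most $k$ data points, called anchors, that minimizes $R=\sum_i\operatorname{dist}(x_i,A)^2$. For every assignment,

$$R\le2W. \tag{A5}$$

Indeed, choosing from each nonempty cluster its point nearest to the centroid costs at most $2W$ by Eq. (1).

Write $x_i=u_i+\xi_i$, where $u_i$ is a nearest anchor. Let $\Pi$ be the orthogonal projector onto $U=\operatorname{span}A$, and set

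$$\delta^2=\varepsilon/32,\qquad\rho=144k/\varepsilon.$$

Apply Lemma 2 to the vectors $\Pi\xi_i$ and to the vectors $(I-\Pi)\xi_i$. This gives sets $M_\parallel\subset U$ and $M_\perp\subset U^\perp$.

For each ordered pair of distinct anchors $u,u'$, put $\ell=\|u-u'\|$. By Lemma 1(5), there is a set $G_{uu'}\subset U$ covering the ball of radius $6\ell/\delta$ about $u$ in $U$ to distance $\delta^3\ell/6$. Its register has size $O(k\log^2(k/\varepsilon))$. Define

$$M_U=\bigcup_{u\in A}(u+M_\parallel)\ \cup\ \bigcup_{u\ne u'}G_{uu'},\qquad M=M_U+M_\perp.$$

*Size.* By Lemmas 1 and 2, $M$ has a register of size $O(k\rho\log\rho+k^3\log^2(k/\varepsilon))$. The second bound of Lemma 2 gives $O((d'+k^3)\log^2(N/\varepsilon))$ instead. Taking $k$ copies yields the stated ancilla counts.

For $k=2$, the anchors are found by examining all pairs. Using whichever construction has the smaller size bound gives the running time in Theorem 1.

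*Accuracy.* Fix a cluster $C$ of size $n\ge1$, and let bars denote means over $C$. Put

$$R_C=\sum_{i\in C}\|\xi_i\|^2,\qquad \sigma^2=\frac1n\sum_{i\in C}\|u_i-\bar u\|^2,\qquad \tau^2=\delta^2\big(\sigma^2+\|\bar\xi\|^2\big).$$

We have $n\|\bar\xi\|^2\le R_C$ and $n\sigma^2\le\sum_{i\in C}\|u_i-\mu_C\|^2\le2w(C)+2R_C$. Hence

$$n\tau^2\le\delta^2\big(2w(C)+3R_C\big). \tag{A6}$$

Let $u$ be an anchor nearest to $\bar u$, and put $\Delta=\|\bar u-u\|$. Then $\Delta\le\sigma$, and the mean of $\|u_i-u\|^2$ over $C$ is $\sigma^2+\Delta^2\le2\sigma^2$. Also, $\Pi\mu_C=\bar u+\Pi\bar\xi$.

*Case 1: $\Delta\le\tau$.* Using the subset $u+M_\parallel$ and Eq. (A1), we obtain

$$n\operatorname{dist}(\Pi\mu_C,M_U)^2\le2n\tau^2+24R/\rho. \tag{A7}$$

*Case 2: $\Delta>\tau$.* Now $\sigma<\Delta/\delta$ and $\|\bar\xi\|<\Delta/\delta$. Consider the inequality

$$\Delta\le\frac1n\sum_{i\in C}\|u_i-u\|.$$

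Distances below $\Delta/3$ contribute at most $\Delta/3$ to the right-hand side. Distances above $6\Delta/\delta^2$ contribute at most $2\sigma^2\delta^2/(6\Delta)<\Delta/3$. Some anchor $u'$ must therefore satisfy

$$\Delta/3\le\ell=\|u'-u\|\le6\Delta/\delta^2.$$

It follows that $\|\Pi\mu_C-u\|\le2\Delta/\delta\le6\ell/\delta$. The set $G_{uu'}$ thus contains a point within $\delta^3\ell/6\le\delta\Delta\le\delta\sigma\le\tau$ of $\Pi\mu_C$, and Eq. (A7) holds again.

In both cases the component in $U^\perp$ adds at most $12R/\rho$. Summing over the clusters and using Eqs. (5), (A5) and (A6) gives

$$0\le E-W\le\delta^2(4W+6R)+\frac{36kR}{\rho}\le\Big(16\delta^2+\frac{72k}{\rho}\Big)W=\varepsilon W.\qquad∎$$

## Appendix B: Lower bounds

### 1. Proof of the Proposition

Take $N-2$ points at $0$, one at $1$ and one at $\sqrt N$. The partition $z^*$ that isolates $\sqrt N$ has cost $(N-2)/(N-1)<1$. Every other partition places $\sqrt N$ with another point and has cost at least $(\sqrt N-1)^2/2$.

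It suffices to show that each objective strictly prefers the partition $z'$ that isolates $\{1,\sqrt N\}$ to $z^*$. Three of the objectives take the following values.

| Objective to minimize | At $z^*$ | At $z'$ |
|---|---|---|
| Intra: $\sum_\pm N_\pm^2w(C_\pm)$ | $(N-1)(N-2)$ | $2(\sqrt N-1)^2$ |
| Intra\*: $\sum_\pm N_\pm w(C_\pm)$ | $N-2$ | $(\sqrt N-1)^2$ |
| MaxCut: sum of within-cluster distances | $N-2$ | $\sqrt N-1$ |

For $N\ge9$, the last entry is the smaller in each row.

By Eq. (2), the combined objective is $-N^3S^2$ and the Inter objective is $-N_+^2N_-^2W-N^3S^2$. Since $\bar x=(1+\sqrt N)/N<1$, passing from $z^*$ to $z'$ increases $|S|$ from $\sqrt N-\bar x$ to $\sqrt N+1-2\bar x$. It also increases $N_+N_-$ and $W$. Both objectives therefore decrease. ∎

### 2. Proof of Theorem 4

*Consequence of faithfulness.* Any two distinct assignments $z,z'$ form a feasible set. To see this, prescribe the labels where they agree. On the remaining indices, impose Must-Link when $z_i=z_j$ and Cannot-Link otherwise. Since $W\le T$, faithfulness implies

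$$W(z')-W(z)>\varepsilon T\quad\Longrightarrow\quad E(z)<E(z'). \tag{B1}$$

*Dataset.* Put $\kappa_1=\kappa(2r)$, $\kappa_0=\kappa(32r)$ and $\beta=r\kappa_1\ge1/2$. Then

$$\frac{\kappa_1}{\kappa_0}=\frac{16(N-32r)}{N-2r}\in[8,16].$$

Choose a positive multiple $L$ of $1/20$ with $3.2\beta\le\kappa_0L^2\le3.3\beta$. This is possible because the allowed interval for $L$ starts above $5$ and its endpoints have ratio greater than $1.015$.

Let $e_0,\dots,e_r$ be coordinate vectors. The dataset contains two copies of the pair $\{e_\alpha,-e_\alpha\}$ for each $1\le\alpha\le r$, the two points $\pm Le_0$, and $N-4r-2$ points at the origin. Scaling by $20$ makes it integral and does not affect faithfulness. Its mean is zero and $T=4r+2L^2\le110r$, so $\varepsilon T<0.1$.

*Assignments.* For $s,t\in\{-1,+1\}^r$, let $z_1(s,t)$ place in $C_+$ the point $s_\alpha e_\alpha$ from the first copy of each pair and the point $t_\alpha e_\alpha$ from the second. All other points go to $C_-$. Let $z_0(s,t)$ additionally move $Le_0$ and a fixed set of $30r-1$ origin points to $C_+$.

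Write $E_v(s,t)$ and $B_v(s,t)$ for the values of $E$ and $T-W$ at $z_v(s,t)$. Equation (2) gives

$$B_1(s,t)=\kappa_1\|s+t\|^2,\qquad B_0(s,t)=\kappa_0\big(\|s+t\|^2+L^2\big). \tag{B2}$$

Each spin of $z_v(s,t)$ is $\pm s_\alpha$, $\pm t_\alpha$, or a constant depending only on $v$. Since $H$ is quadratic,

$$H(z_v(s,t),y)=s^{\mathsf T}Jt+f_v(s,y)+g_v(t,y), \tag{B3}$$

where the matrix $J$ depends on neither $v$ nor $y$.

*Shared ancilla states.* By Hoeffding's inequality, a Hamming ball of radius $r/4$ contains at most a fraction $e^{-r/8}$ of the cube. Greedy selection therefore gives at least $e^{r/8}$ sign vectors with pairwise Hamming distances greater than $r/4$.

Label each such vector $s$ by an optimal ancilla string for $z_1(s,s)$ and one for $z_0(s,-s)$. Suppose that $a<r/12$. There are only $4^a<e^{r/8}$ labels, so two vectors $s\ne s'$ share a label.

Put $K=(s-s')^{\mathsf T}J(s-s')$. In each line below, the shared string is optimal for the first two assignments and gives an upper bound on $E$ for the last two. Equation (B3) therefore yields

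$$\begin{aligned}
E_1(s,s)+E_1(s',s')-E_1(s,s')-E_1(s',s)&\ge K,\\
E_0(s,-s)+E_0(s',-s')-E_0(s,-s')-E_0(s',-s)&\ge-K.
\end{aligned} \tag{B4}$$

*Contradiction.* Equation (B2) and the distance between $s$ and $s'$ give

$$B_1(s,s)=4\beta,\quad B_0(s,-s')\le3.8\beta,\quad B_0(s,-s)\ge3.2\beta,\quad B_1(s,s')\le3\beta.$$

Since $0.2\beta\ge0.1>\varepsilon T$, Eq. (B1) implies

$$E_1(s,s)<E_0(s,-s'),\qquad E_0(s,-s)<E_1(s,s').$$

The same two inequalities hold with $s$ and $s'$ exchanged. Adding all four shows that the left-hand sides of Eq. (B4) have a negative sum, whereas the right-hand sides sum to zero. ∎

### 3. Proof of Theorem 5

Choose disjoint index sets $I,I'$ of size $\lfloor N/8\rfloor$ and two further indices $i_0,j_0$. For $i\in I$ and $j\in I'$, put

$$G_{ij}=(x_i-x_{i_0})\cdot(x_j-x_{j_0}).$$

The product of the first coordinates of $x_i$ and $x_j$ occurs only in $G_{ij}$. Every nontrivial rational combination of the $G_{ij}$ is thus a nonzero polynomial in the data and vanishes on a null set. There are countably many such combinations, so the $G_{ij}$ are linearly independent over $\mathbb Q$ for almost every dataset. Fix such a dataset.

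Let $\mathcal P$ be the set of primes in $(N/2,3N/4]$. The prime number theorem gives $|\mathcal P|=\Theta(N/\log N)$. For each $p\in\mathcal P$, choose a set $F_p$ of $p-2$ indices outside $I\cup I'\cup\{i_0,j_0\}$. Let $W_p(i,j)$ be the cost when $C_+=F_p\cup\{i,j\}$. By Eq. (2),

$$b_{ijp}:=W_p(i,j)-W_p(i,j_0)-W_p(i_0,j)+W_p(i_0,j_0)=-2\kappa(p)G_{ij}.$$

The number of triples $(i,j,p)$ is $K=\lfloor N/8\rfloor^2|\mathcal P|\le N^3/64$. We claim that the sums

$$\sum_{i,j,p}c_{ijp}b_{ijp},\qquad c_{ijp}\in\{0,\dots,\lfloor N/2\rfloor\}, \tag{B5}$$

are all distinct. Suppose two coincide, and let $c'_{ijp}$ be the differences of their coefficients. Rational independence gives, for each $i,j$,

$$\sum_{p\in\mathcal P}c'_{ijp}\Big(\frac1p+\frac1{N-p}\Big)=0.$$

For a given $p\in\mathcal P$, the only denominator in this sum divisible by $p$ is $p$ itself. Hence $p$ divides $c'_{ijp}$. Since $|c'_{ijp}|\le N/2<p$, every difference is zero. Equation (B5) thus takes at least $(N/2)^K$ values.

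Now let the Hamiltonian have $M$ Pauli terms, including the identity, with coefficients $h_1,\dots,h_M$. Each eigenvalue has the form $\sum_\ell\pm h_\ell$. Since $E=W$, every value of $W$ is an eigenvalue. Each sum in Eq. (B5) is therefore an integer combination of the $h_\ell$, with coefficients of magnitude at most $2NK\le N^4/32$. There are at most $N^{4M}$ such combinations, so

$$M\ge\frac{K\log(N/2)}{4\log N}=\Omega(N^3/\log N).$$

A two-local diagonal Hamiltonian has $O((N+a)^2)$ Pauli terms, which gives $a=\Omega(N^{3/2}/\sqrt{\log N})$. ∎
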